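# Micro-randomized Trials Run by an Arbitrary Pooling Algorithm: Valid Inference and Optimal Sample Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Micro-randomized trials (MRTs) increasingly let an online algorithm set the randomization probabilities from the pooled data of all participants. Pooling makes participants dependent. Existing population-level inference requires the algorithm to be smooth and convergent, which Thompson sampling and $\epsilon$-greedy need not be. We develop inference for causal excursion effects that asks nothing of the algorithm beyond a floor on its probabilities. Serial dependence, delayed effects, endogenous availability and the order of recruitment are unrestricted. The null hypothesis is that the effect is nonpositive under every policy the protocol allows. Our main theorem shows that pooling is equivalent to optional stopping. For tests based on the sum and the sum of squares of participant-level scores, the worst-case asymptotic type I error rate equals the value of an optimal stopping problem for Brownian motion. The Wald test can therefore have size tending to one, whereas a simple modification is valid for every algorithm and has an asymptotically optimal sample size formula. We also give finite-sample tests and intervals, including intervals for the effect under the policy that the algorithm actually learned.

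**Keywords:** adaptive randomization, causal excursion effect, micro-randomized trial, optimal stopping, reinforcement learning, sample size calculation

## 1 Introduction

Mobile health interventions prompt people many times over weeks or months. An MRT evaluates such prompts by randomizing each participant at every decision point, and its primary analysis concerns the causal excursion effect (CEE) on a proximal outcome (Boruvka et al., 2018; Qian et al., 2021). Sample size formulas exist for continuous and binary outcomes (Liao et al., 2016; Cohn et al., 2023), and Lin and Qian (2026) cover categorical treatments with a binary outcome. These formulas assume prespecified probabilities and independent participants. Lin and Qian list more complex assignment policies as future work.

Such policies are already in use. In MiWaves and Oralytics, a reinforcement learning algorithm updated the probabilities from all participants' data while the trial ran (Ghosh et al., 2024; Trella et al., 2025). One participant's outcomes then influence another's treatments, which feed back to the first. Gazi et al. (2026) note how little is known about inference after this kind of *pooling*.

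The closest work is by Zhang et al. (2022). They derive an adaptive sandwich variance for the effect under the algorithm's limiting policy. They assume that the policy is Lipschitz in a parameter, and that this parameter is a Z-estimator with a deterministic limit. Zhang et al. (2025) show that Thompson sampling and $\epsilon$-greedy can have no such limit, so that standard estimators become inconsistent, and they recommend restricting the algorithm.

Other approaches address different problems. Methods for bandits and episodic learning need fresh independent units at each update (Zhang et al., 2020; Hadad et al., 2021; Syrgkanis and Zhan, 2026). Design-based methods target the enrolled sample rather than the population (Bojinov et al., 2021; Ham et al., 2022). Yao et al. (2021) obtain power guarantees by clipping the probabilities, with participants analyzed as independent.

In this paper the algorithm is unrestricted. We prove four results.

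1. A product inequality bounds expectations in a pooled trial by expectations for a single participant. It gives a finite-sample interval that covers the CEE whenever the CEE does not depend on the policy, and otherwise meets its range (Theorem 1).
2. The CEE under the learned policy can be estimated whenever that policy belongs to a parametric family, however the parameter is updated. Some restriction of this kind is necessary (Theorem 2).
3. Pooling can distort a score test exactly as much as optional stopping can distort a test on Brownian motion (Theorem 3, the main result).
4. The classical sample size, evaluated at the least favorable admissible policy, suffices asymptotically for every pooling algorithm, and its constant cannot be improved (Theorem 4).

Section 2 describes the model, Section 3 treats estimation, and Section 4 treats testing and sample size. Section 5 gives a planning example and Section 6 discusses limitations. All proofs are in the Supplementary Material.

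## 2 Definition and Assumptions

### 2.1 Notation

There are $n$ participants, each with $T$ decision points. The treatment is $A_t\in\{0,\dots,K\}$, and $X_t$ is the information collected before it. The availability indicator $I_t$ is part of $X_t$, and the binary proximal outcome $Y_t$ is part of $X_{t+1}$. The history is $H_t=(X_1,A_1,\dots,X_t)$. All variables take values in Borel spaces. We write $\Phi$ for the standard normal distribution function and $z_\eta=\Phi^{-1}(1-\eta)$.

At each decision point the trial records a *control* $c_t=(p_t,g_t)$. Here $p_t$ is the vector of randomization probabilities and $g_t\in[0,1]$ is a working prediction of $Y_t$. The protocol specifies a nonempty set $\mathcal C_t(H_t)$ of admissible controls, with a Borel graph. If $I_t=0$, then $p_t(0)=1$. A participant's *record* is $O=(X_1,c_1,A_1,\dots,X_{T+1})$.

### 2.2 Policies and causal excursion effect

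The unknown *environment* consists of the law $\nu_0$ of $X_1$ and the Borel kernels $\nu_t(\cdot\mid H_t,A_t)$ for $X_{t+1}$. These are arbitrary. They may reflect latent traits, habituation or dropout.

A *policy* $\pi$ chooses each admissible control as a universally measurable function of one participant's own record so far. Let $\Pi$ be the set of all policies, and let $E_\pi$ denote expectation for one participant who follows $\pi$.

Fix two treatment levels $j\ne k$ and put $\mu_{ta}(H_t)=E(Y_t\mid H_t,A_t=a)$. The time-averaged marginal CEE under $\pi$ is

$$
\theta(\pi)=\frac1T\sum_{t=1}^T E_\pi\big[I_t\{\mu_{tj}(H_t)-\mu_{tk}(H_t)\}\big].
$$

It vanishes when the two levels have equal marginal excursion effects at every $t$, which is the null hypothesis of Lin and Qian (2026). Like any CEE, it may depend on the policy. Write

$$
\theta^-=\inf_{\pi\in\Pi}\theta(\pi),\qquad \theta^+=\sup_{\pi\in\Pi}\theta(\pi).
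$$

We call the effect *policy-invariant* if $\theta^-=\theta^+$. Zhang et al. (2022) use this term for a related property under which their variance correction vanishes.

### 2.3 Pooling algorithms and identification

We describe the trial as $n(T+1)$ steps. Let $\mathcal F_u$ be generated by the algorithm's random seed and everything observed in the first $u$ steps. At step $u$ the algorithm selects an unfinished participant. A new participant is enrolled and $X_1$ is observed. For an enrolled participant, the algorithm chooses an admissible control, and $(A_t,X_{t+1})$ is observed.

Both choices are arbitrary $\mathcal F_{u-1}$-measurable functions. This includes simultaneous and staggered recruitment, batched updates, and predictions $g_t$ learned from the pooled data.

**Assumption 1.**

(a) (Positivity.) Admissible controls have $p_t(j),p_t(k)\ge\varepsilon>0$ when $I_t=1$.

(b) (Sequential randomization.) Given $\mathcal F_{u-1}$, the treatment drawn at step $u$ has law $p_t$.

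(c) (No interference.) Given $\mathcal F_{u-1}$, a new participant's $X_1$ has law $\nu_0$. Given $\mathcal F_{u-1}$ and $A_t$, an enrolled participant's $X_{t+1}$ has law $\nu_t(\cdot\mid H_t,A_t)$.

Part (c) holds in the usual model with independent and identically distributed potential outcomes, because the algorithm's choices depend only on observed data and its seed. Assumption 1 is in force throughout.

The participant-level score is

$$
U=\frac1T\sum_{t=1}^T I_t\left\{\frac{\mathbf 1(A_t=j)}{p_t(j)}-\frac{\mathbf 1(A_t=k)}{p_t(k)}\right\}(Y_t-g_t),
$$

where terms with $I_t=0$ are zero. It satisfies $|U|\le B:=1/\varepsilon$ and $E_\pi U=\theta(\pi)$ for every $\pi$.

**Remark 1** (Other estimands). Theorems 1, 3(i), 4(i) and 4(ii) hold for any Borel function $U$ of the record with $|U|\le B$, taking $\theta(\pi)=E_\pi U$. Replacing $Y_t$ by $\rho Y_t$ in the term for level $k$ gives a test of the relative risk $\rho$. Multiplying the $t$-th term by a bounded function of $H_t$ gives tests of moderation. Longer outcome windows are handled by the usual additional inverse probability weights.

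## 3 Estimating CEE under a Pooling Algorithm

Let $\hat\theta=n^{-1}\sum_iU_i$ and $\hat s^2=n^{-1}\sum_i(U_i-\hat\theta)^2$. For $\eta\in(0,1)$, define

$$
r_\eta=6\hat s\sqrt{\ell/n}+8B\ell/n,\qquad \ell=\log\{2(1+\log_2n)/\eta\}.
$$

**Theorem 1** (Finite-sample inference for every algorithm). *For every $n$, $T$, environment and algorithm, the following hold.*

*(i) For bounded nonnegative Borel functions $f_1,\dots,f_n$,*

$$
E\prod_{i=1}^nf_i(O_i)\le\prod_{i=1}^n\sup_{\pi\in\Pi}E_\pi f_i(O).
$$

*(ii) $P(\theta^--r_\eta\le\hat\theta\le\theta^++r_\eta)\ge1-\eta$. In particular, $\hat\theta\pm r_\eta$ covers a policy-invariant effect with probability at least $1-\eta$.*

The proof replaces each unfinished record by its optimal value in a one-person control problem. The product of these values is a supermartingale however the participants are interleaved. No importance weights over past treatments appear, so no factor grows with $T$.

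The same device proves parallel repetition for single-prover interactive proofs (Goldreich, 1999, Appendix C), and it is related to concurrent composition in differential privacy (Vadhan and Wang, 2021). Part (ii) combines it with the betting products of Waudby-Smith and Ramdas (2024).

When the range $[\theta^-,\theta^+]$ is wide, one wants the effect under the policy that was learned. Let $\{\pi^\vartheta\}$ be a prespecified family of Borel policies that depend on the record through $H_t$. Suppose that every control used in the trial equals $\pi_t^{\hat\vartheta}(H_{it})$, where $\hat\vartheta$ collects the algorithm's parameter updates. The updating rule is arbitrary. Write $\hat\pi=\pi^{\hat\vartheta}$. Then $\theta(\hat\pi)$ is the CEE for a new member of the population who follows the learned policy.

Call the family *$G$-Lipschitz*, with $G\ge1$, if $\vartheta\in[0,1]^D$ and $\|\pi_t^\vartheta(h)-\pi_t^{\vartheta'}(h)\|_1\le G\|\vartheta-\vartheta'\|_\infty$ for all $t$ and $h$.

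**Theorem 2** (The effect under the learned policy).

*(i) If the family has $N$ members, then $P\{|\hat\theta-\theta(\hat\pi)|\le r_{\eta/N}\}\ge1-\eta$. For a $G$-Lipschitz family, the same holds with radius $r_{\eta/N}+1/n$ and $N=\lceil nTG\rceil^D$.*

*(ii) Fix $T$, the environment and a $G$-Lipschitz family. If $\hat\vartheta$ converges in probability to a constant $\vartheta^*$, and $U$ has positive variance under $\pi^{\vartheta^*}$, then $\sqrt n\{\hat\theta-\theta(\hat\pi)\}/\hat s\to N(0,1)$ in distribution.*

*(iii) Let $K=1$, $T=2$, $p_t(1)\in\{1/4,3/4\}$ and $3\le N\le e^n$. There are a family of $N$ policies and an algorithm such that every estimator $\tilde\theta$ satisfies, in some environment,*

$$
P\Big\{|\tilde\theta-\theta(\hat\pi)|\ge\tfrac1{12}\sqrt{(\log N)/n}\Big\}\ge\tfrac1{10}.
$$

In (i), $G$ enters only through its logarithm. It may therefore grow polynomially in $n$, as it does when a posterior concentrates. In (ii), the ordinary sandwich variance is correct at any rate of convergence, because the target moves with the policy.

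Part (iii) is a winner's curse (see Andrews et al., 2024) that binds even an analyst who knows the algorithm. With $N=\lfloor e^n\rfloor$ it shows that $\theta(\hat\pi)$ cannot be estimated uniformly consistently for unrestricted algorithms. This is why Theorem 1 is stated in terms of a range.

## 4 Sample Size Formula under a Pooling Algorithm

### 4.1 Hypothesis, Test Statistic, and the Worst-Case Type I Error Rate

We test

$$
\mathcal H_0:\ \theta^+\le0\qquad\text{against}\qquad\mathcal H_1:\ \theta^-\ge\delta,
$$

where $\delta>0$. A two-sided test combines two one-sided tests. If only one policy is admissible, these are the classical hypotheses.

The null includes every environment with $\mu_{tj}=\mu_{tk}$, whatever the delayed effects and the availability process. It also includes heterogeneous effects. For example, suppose participants are always available and $\mu_{tj}-\mu_{tk}$ is a mean-zero function of baseline traits. Then $\mathcal H_0$ holds, although the terms of $U$ are not martingale differences.

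No larger null is possible. If $\theta^+>0$, some fixed policy has a positive effect, and any consistent test rejects with probability tending to one when that policy is run.

Let $S=\sum_iU_i$ and $V=\sum_iU_i^2$. For a deterministic scale $v>0$, define the Lyapunov ratio

$$
\Lambda=n\,v^{-3/2}\sup_{\pi\in\Pi}E_\pi|U|^3 .
$$

We consider tests that reject with probability $\phi(S/\sqrt v,V/v)$. For $L\ge1$, let $\mathcal T_L$ be the class of functions $\phi:\mathbb R\times[0,\infty)\to[0,1]$ such that $\phi(x,y)$

- is nondecreasing in $x$;
- is $L$-Lipschitz in each argument;
- vanishes if $x\le-L$ or $y\ge L$.

Let $W$ be a standard Brownian motion, and define

$$
\alpha(\phi)=\sup_\tau E\,\phi(W_\tau,\tau),
$$

where the supremum is over bounded stopping times.

**Theorem 3** (Pooling is equivalent to optional stopping). *Let $\phi\in\mathcal T_L$.*

*(i) There is a constant $C_L$, depending only on $L$, such that for every $n$, $T$, $v$, algorithm and environment in $\mathcal H_0$,*

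$$
E\,\phi(S/\sqrt v,V/v)\le\alpha(\phi)+C_L\Lambda^{1/10}.
$$

*(ii) Suppose that two distinct probability vectors are admissible, each with $g_t=0$, at every available decision point. Then there is a sequence of trials and scales, with $n,T\to\infty$, $\Lambda\to0$ and $\mu_{tj}=\mu_{tk}$, along which $E\,\phi(S/\sqrt v,V/v)\to\alpha(\phi)$.*

*(iii) Under the condition of (ii), for any $z>0$ there is such a sequence along which the Wald test $\{\sqrt n\,\hat\theta>z\hat s\}$ rejects with probability tending to one.*

Thus a test in $\mathcal T_L$ has asymptotic level $\eta$ for all pooled trials with $\Lambda\to0$ if and only if $\alpha(\phi)\le\eta$. The sample size of the trial is fixed, but the algorithm can raise or lower the remaining variance after seeing the data, and this acts as a stopping rule. Part (i) says that it can do nothing worse.

Boundaries from sequential analysis therefore carry over. For example, rejecting when $V\le v$ and $S>z_{\eta/2}\sqrt v$ has asymptotic level at most $\eta$. This follows from the reflection principle, after approximating the indicator from above by members of $\mathcal T_L$.

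### 4.2 Sample Size Formula that Guarantees Power for Every Algorithm

The planner supplies the effect size $\delta$ and a bound

$$
\sup_{\pi\in\Pi}E_\pi U^2\le\sigma^2.\tag{1}
$$

Both concern a single participant, so the algorithm need not be simulated or even chosen. Let $\eta,b\in(0,1/2)$ be the target error rates.

The *product test* rejects when $\prod_i(1+\lambda U_i)\ge1/\eta$, where $\lambda=\delta/(2\sigma^2+B\delta)$.

The *padded test* fixes a margin $\gamma>0$, sets $v=(1+\gamma)n\sigma^2$, and draws an independent $\xi\sim N(0,1)$. It rejects when

$$
V\le v\qquad\text{and}\qquad S+\xi\sqrt{v-V}>z_\eta\sqrt v .
$$

The added noise completes the variance that the algorithm left unused. Such padding is a standard device in martingale limit theory (Bolthausen, 1982). The resulting rejection probability is the conditional error function of a fixed-sample test (Proschan and Hunsberger, 1995; Holmes and Walker, 2026).

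**Theorem 4** (Type I error rate control, power and optimality).

*(i) For every $n$, $T$ and algorithm, the product test has level at most $\eta$ under $\mathcal H_0$. Under $\mathcal H_1$ and (1), its power is at least $1-b$ whenever*

$$
n\ge\Big(\frac{4\sigma^2}{\delta^2}+\frac{2B}{\delta}\Big)\log\frac1{\eta b}.
$$

*(ii) Let*

$$
n=\Big\lceil(1+\gamma)(z_\eta+z_b)^2\,\frac{\sigma^2}{\delta^2}\Big\rceil.\tag{2}
$$

*Consider any sequence of trials with $\delta/\sigma\to0$ and $\sup_\pi E_\pi|U|^3\le\kappa\sigma^3$ for a fixed $\kappa$. The horizon, environment and algorithm may vary along the sequence. Under $\mathcal H_0$, the rejection probability of the padded test has limit superior at most $\eta$. Under $\mathcal H_1$ and (1), it has limit inferior at least $1-b$.*

*(iii) Suppose participants are always available, $g_t$ is fixed at $\mu\in(0,1)$, and $p_t$ ranges over a fixed compact set. Let $\omega$ be the maximum of $1/p(j)+1/p(k)$ over that set, and let $T\delta^2\to0$. There are environments in $\mathcal H_0$ and $\mathcal H_1$ that satisfy the moment conditions of (ii) with $\sigma^2=\{1+o(1)\}\mu(1-\mu)\omega/T$. For these environments and a suitable algorithm, every test with level $\eta$ and power $1-b$ needs*

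$$
n\ge\{1-o(1)\}(z_\eta+z_b)^2\sigma^2/\delta^2 .
$$

Since $\gamma$ is arbitrary, (2) has the optimal constant. To first order, an unknown pooling algorithm requires no more participants than the least favorable fixed policy.

### 4.3 Practical Guidelines

- **Keep the admissible set small.** A narrower set enlarges $\mathcal H_0$, shortens $[\theta^-,\theta^+]$ and lowers $\sigma^2$.
- **Allow for heterogeneity in $\sigma^2$.** Suppose $I_t\equiv1$ and $\mu_{tj}-\mu_{tk}\equiv\delta$. Then $U-\delta$ is an average of martingale differences, and with $g_t=1/2$ one may take $\sigma^2=\delta^2+1/(2\varepsilon T)$ under any serial dependence. Effects that vary between participants can require a much larger value.
- **Protect against a low $\sigma^2$.** Neither test needs (1) for its level, but the padded test cannot reject when $V>v$. Spending part of $\eta$ on the product test guards against this.
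- **Preregister the seed for $\xi$.**

## 5 Data Example

We use the Drink Less planning values in Lin and Qian (2026). There are $T=30$ decision points and participants are always available. The success probability without a message is $0.036$, and the two messages have relative risks $3.27$ and $3.62$. Hence the two success probabilities are $0.1177$ and $0.1303$, and $\delta=0.0126$. With a fixed probability of $0.3$ for each message, their formula gives $n=1197$ for a two-sided 5% test with 80% power.

Now let any pooling algorithm choose the probabilities, subject to a floor of $\varepsilon=0.2$. Take $g_t=0.124$ and compute (1) with independent outcomes. This gives $\sigma^2=0.0364$.

With $\eta=0.025$ and $b=0.2$, formula (2) gives $n=1980$ for $\gamma=0.1$, and it tends to $1800$ as $\gamma\to0$. The ratio $1800/1197$ is essentially $0.3/0.2$, so that increase is explained by the lower probabilities alone. The finite-sample guarantee of Theorem 4(i) requires about $9100$ participants.

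## 6 Discussion

Testing a causal excursion effect does not require a smooth or replicable algorithm. It requires a null hypothesis that refers to every admissible policy, and a test that survives optional stopping.

The results have limits. Rejecting $\mathcal H_0$ shows that the effect is positive under some admissible policy, and under all of them if it is policy-invariant. Conclusions about the learned policy need the conditions of Theorem 2. For the limiting policy of a smooth algorithm, the method of Zhang et al. (2022) remains the appropriate tool.

The optimal test is randomized and its guarantee is asymptotic. We have not optimized the exponent $1/10$ or the finite-sample constants, and we report no simulations. Assumption 1(c) excludes shocks shared by participants. Joint hypotheses about several treatment levels can be handled by a Bonferroni correction, but a sharp multivariate version of Theorem 3 is left open.

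# Supplementary Material

## A Technical Details for Section 3 on Estimation

### A.1 Lemmas

**Lemma A.1.** *Let $f$ be a bounded Borel function of the record, and let $w_0=\sup_\pi E_\pi f$. For each participant $i$ there is an $(\mathcal F_u)$-supermartingale $Z^i$ with values in $[\inf f,\sup f]$ such that*

- *$Z^i=w_0$ until participant $i$ is enrolled;*
- *$Z^i$ changes only at steps where $i$ is selected;*
- *$Z^i$ ends at $f(O_i)$.*

*It remains a supermartingale if $w_0$ is replaced by a larger constant.*

*Proof.* For a partial record $o$ with history $h$, define $w_{T+1}=f$ and

$$
w_t(o)=\sup_{c=(p,g)\in\mathcal C_t(h)}\ \sum_{a}p(a)\int w_{t+1}(o,c,a,x)\,\nu_t(dx\mid h,a).
$$

Upper semianalytic functions are preserved by integration against Borel kernels and by suprema over sections of Borel sets. Such suprema have universally measurable $\zeta$-optimal selectors for each $\zeta>0$ (Bertsekas and Shreve, 1978, Propositions 7.47, 7.48 and 7.50). Hence each $w_t$ is universally measurable, and we work with completed $\sigma$-fields.

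Backward induction gives $E_\pi f\le\int w_1\,d\nu_0$ for every $\pi$. The selectors form a policy that comes within $T\zeta$ of this bound. So $w_0=\int w_1\,d\nu_0$.

After enrollment, let $Z^i$ be $w_t$ evaluated at participant $i$'s current record. By Assumption 1, enrollment leaves its conditional mean at $w_0$. At a later step, its conditional mean is the expression inside the supremum at the chosen control, which is at most $w_t$. ∎

### A.2 Proof of Theorem 1

**Part (i).** Apply Lemma A.1 to each $f_i$. At step $u$ only one factor of $\prod_iZ^i$ changes, and its index is $\mathcal F_{u-1}$-measurable. The other factors are nonnegative. So the product is a supermartingale, and comparing its first and last values gives (i).

Taking all but one $f_i$ equal to 1 also gives, for bounded $f\ge0$,

$$
Ef(O_i)\le\sup_\pi E_\pi f.\tag{A.1}
$$

**Part (ii).** Consider the grid $\lambda=2^{-l}/(4B)$, for integers $0\le l\le\log_2n$. The function $1+\lambda(U-\theta^+)$ lies in $[1/2,3/2]$ and has mean at most 1 under every policy. By (i), Markov's inequality and a union bound, with probability at least $1-\eta/2$,

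$$
\sum_i\log\{1+\lambda(U_i-\theta^+)\}<\ell\quad\text{for every }\lambda\text{ in the grid}.
$$

On this event suppose that $d=\hat\theta-\theta^+>0$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we get $\lambda d-\lambda^2(\hat s^2+d^2)<\ell/n$. Since $\lambda d\le1/2$,

$$
d<2\lambda\hat s^2+2\ell/(n\lambda).
$$

Choose the largest grid point not exceeding $\lambda^*=\sqrt{\ell/n}/\hat s\in(0,\infty]$. One exists because the smallest grid point is at most $1/(2Bn)$ and $\hat s\le B$. The first term is then at most $2\hat s\sqrt{\ell/n}$. Either $\lambda=1/(4B)$ or $\lambda>\lambda^*/2$, so the second term is at most $8B\ell/n+4\hat s\sqrt{\ell/n}$. Thus $d\le r_\eta$. Applying the same argument to $-U$ finishes the proof. ∎

### A.3 Proof of Theorem 2

**Part (i).** Consider any smaller collection of admissible sets. Modify the algorithm so that, from the first time it would leave these sets, it follows a fixed policy inside them. Theorem 1(ii) applies to the modified trial, with $\theta^\pm$ computed over the smaller sets. With common random numbers, the two trials coincide whenever the original never leaves the smaller sets.

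For a finite family, use the $N$ collections of singletons $\{\pi_t^\vartheta(h)\}$ and a union bound.

For a Lipschitz family, divide $[0,1]^D$ into $N=\lceil nTG\rceil^D$ equal cubes. For each cube, admit the controls within $\ell_1$-distance $1/(2nT)$ of the policy at its center. This includes all policies indexed by the cube.

A history generated by any policy in this band can be coupled with one generated by the central policy so that they differ with probability at most $1/(4n)$. Since $\theta(\pi)$ is the mean of a fixed function of the history with values in $[-1,1]$, it varies by at most $1/n$ over the band. A union bound over cubes gives the claim.

**Part (ii).** Generate participant $i$'s data from an independent vector $\mathbf e_i$ of uniform variables, drawing treatments by inverting the distribution function. This preserves the law of the trial. Let $f_\vartheta(\mathbf e)$ be the score produced by the fixed policy $\pi^\vartheta$. Induction on $t$ gives $U_i=f_{\hat\vartheta}(\mathbf e_i)$.

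Fix $\vartheta_0$ and $\rho>0$. Let $F$ be the event that, along the $\vartheta_0$-trajectory, some treatment uniform lies within $G\rho$ of one of the $K$ cumulative probabilities. Then $P(F)\le2KTG\rho$. Outside $F$, all $\vartheta$ within $\rho$ of $\vartheta_0$ generate the same history. For these $\vartheta$,

$$
|f_\vartheta-f_{\vartheta_0}|\le C\rho+2B\,\mathbf 1_F,
$$

where $C$ depends only on $G$ and $\varepsilon$.

So $\vartheta\mapsto f_\vartheta$ is continuous in $L_2$, and the class has $O(\zeta^{-2D})$ brackets of $L_2$-size $\zeta$. It is therefore Donsker, and the class of its squares is Glivenko–Cantelli. For a Donsker class, the empirical process at an $L_2$-consistent random index differs by $o_P(1)$ from its value at the limit (van der Vaart, 1998, Theorems 19.4 and 19.5, Lemma 19.24). Thus

$$
\sqrt n\{\hat\theta-\theta(\hat\pi)\}=n^{-1/2}\sum_i\{f_{\vartheta^*}(\mathbf e_i)-Ef_{\vartheta^*}\}+o_P(1),
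$$

and $\hat s^2$ converges to the variance of $f_{\vartheta^*}$. The claim follows.

**Part (iii).** Take $j=1$, $k=0$ and $I_t\equiv1$. Let the baseline covariate have $N$ independent coordinates $x_l\sim N(m_l,1)$. Set $Y_1=0$ and $Y_2=A_1A_2$. Policy $\pi^l$ uses $p_1(1)=1/4+\mathbf 1(x_l>0)/2$ and $p_2(1)=1/4$. Then

$$
\theta(\pi^l)=1/8+\Phi(m_l)/4.
$$

The algorithm enrolls everyone and chooses the $l$ that minimizes $|Z_l|$, where $Z_l$ is $\sqrt n$ times the sample mean of coordinate $l$.

Put $a=\sqrt{\log N}\ge1$, and give the $m_l$ independent uniform priors on $\{\pm a/\sqrt n\}$. Later data carry no further information about them, so the posterior odds for $m_l$ are $\exp(2aZ_l)$.

Marginally the $Z_l$ are independent, with density $(2\pi N)^{-1/2}e^{-z^2/2}\cosh(az)$. Hence

$$
N\,P\{|Z_l|\le1/(2a)\}\ge\frac{e^{-1/8}}{\sqrt{2\pi}}\sqrt{\frac N{\log N}}\ge0.58,
$$

using $N/\log N\ge e$. With probability at least $1-e^{-0.58}>0.44$, the selected coordinate therefore has posterior odds in $[e^{-1},e]$.

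Since $a/\sqrt n\le1$, concavity of $\Phi$ shows that the two possible values of $\theta(\hat\pi)$ differ by at least $0.17a/\sqrt n$. Any estimate misses one of them by at least $a/(12\sqrt n)$. The prior probability of such an error is at least $0.44/(1+e)>1/10$. ∎

## B Technical Details for Section 4 on Testing and Sample Size

### B.1 Proof of Theorem 3(i)

Divide $U$ by $\sqrt v$, so that $v=1$. We may assume that $\Lambda$ is below any chosen constant depending on $L$, since otherwise the bound holds with a large $C_L$. If $\Lambda=0$, all scores vanish by (A.1) and there is nothing to prove. Put $\beta=\Lambda^{3/10}\le1$.

**Step 1: Truncate.** Let $U'$ be $U$ clipped to $[-\beta,\beta]$, with corresponding sums $S'$ and $V'$. By (A.1),

$$
P(U_i\ne U_i'\text{ for some }i)\le\Lambda/\beta^3=\Lambda^{1/10}.\tag{B.1}
$$

Let $m=\max(0,\sup_\pi E_\pi U')$. Since $U'\le U+|U|^3/\beta^2$, the null hypothesis gives $nm\le\Lambda/\beta^2\le\beta$.

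**Step 2: Decompose $S'$ and $V'$.** Apply Lemma A.1 to $U'$, with initial value $m$. Let $Z_u^-$ and $Z_u^+$ be the values of the selected participant's process before and after step $u$. They lie in $[-\beta,\beta]$. Define

$$
\bar Z_u=E(Z_u^+\mid\mathcal F_{u-1})\le Z_u^-,\qquad q_u=\operatorname{Var}(Z_u^+\mid\mathcal F_{u-1})\le\beta^2,
$$

and the sums over all steps

$$
M=\sum_u(Z_u^+-\bar Z_u),\qquad Q=\sum_uq_u,\qquad\Gamma=\sum_u(Z_u^--\bar Z_u)\ge0,
$$

$$
R=\sum_u\big[(Z_u^+)^2-E\{(Z_u^+)^2\mid\mathcal F_{u-1}\}\big].
$$

Telescoping each participant's process and its square gives

$$
S'=nm+M-\Gamma,\qquad V'=nm^2+Q+R+\sum_u\{\bar Z_u^2-(Z_u^-)^2\}.
$$

The map $x\mapsto x^2$ is $2\beta$-Lipschitz on $[-\beta,\beta]$. Therefore

$$
|V'-Q|\le\beta^2+|R|+2\beta\Gamma,\tag{B.2}
$$

and the conditional variances of the increments of $R$ sum to at most $4\beta^2Q$.

**Step 3: Replace $(S',V')$ by $(M,Q)$.** We use the inequality of Dubins and Savage (1965). If a martingale starts at zero and its conditional variances sum to $Q_u$ by time $u$, then for $a_1,a_2>0$ it ever reaches $a_1Q_u+a_2$ with probability at most $1/(1+a_1a_2)$.

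Take $a=\beta^{-1/3}$ and apply the inequality to $M$, $R/(2\beta)$ and $-R/(2\beta)$. With probability at least $1-3\beta^{2/3}$,

$$
M\le a(Q+1),\qquad|R|\le2\beta a(Q+1).
$$

Suppose these inequalities hold and $\phi(S',V')>0$, so that $S'>-L$ and $V'<L$. For small $\Lambda$ we have $a\ge L+1$ and $\beta a\le1/14$. Then

$$
\Gamma=nm+M-S'\le1+a(Q+1)+L\le2a(Q+1).
$$

By (B.2), $|V'-Q|\le7\beta a(Q+1)\le(Q+1)/2$. This gives $Q+1\le2(V'+1)\le4L$, and hence $|V'-Q|\le28L\beta^{2/3}$.

Also $S'\le M+\beta$. Monotonicity and the Lipschitz property of $\phi$, together with (B.1), now give

$$
E\phi(S,V)\le E\phi(M,Q)+\Lambda^{1/10}+L\beta+(3+28L^2)\beta^{2/3}.\tag{B.3}
$$

**Step 4: Compare with Brownian motion.** We smooth the value function and use a Lindeberg expansion, as in central limit theorems for sublinear expectations (Krylov, 2020). Let

$$
J(x,y)=\sup_\tau E\phi(x+W_\tau,y+\tau).
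$$

Then $J\ge\phi$ and $J(0,0)=\alpha(\phi)$. The function $J$ is $L$-Lipschitz in each argument and vanishes for $y\ge L$. Waiting for time $t$ and then stopping nearly optimally shows that

$$
EJ(x+W_t,y+t)\le J(x,y).\tag{B.4}
$$

Fix a smooth probability density supported in $(-1,1)\times(0,1)$, and let $(\xi_1,\xi_2)$ have this density. For $h\in(0,1]$ define $\bar J(x,y)=EJ(x+h\xi_1,y+h\xi_2)$.

The function $\bar J$ is smooth, lies within $2Lh$ of $J$, and vanishes for $y\ge L$. Its derivatives of order $r=1,2,3$ are bounded by $CLh^{1-r}$, where $C$ denotes an absolute constant. It inherits (B.4), so

$$
\partial_y\bar J+\tfrac12\partial_x^2\bar J\le0.
$$

Let $M_u$ and $Q_u$ be the partial sums of $M$ and $Q$. The increment $M_u-M_{u-1}$ has conditional mean zero, conditional variance $q_u$, and absolute value at most $2\beta$. The variable $Q_u$ is $\mathcal F_{u-1}$-measurable. Taylor expansion at $(M_{u-1},Q_u)$ gives

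$$
\begin{aligned}
&E\{\bar J(M_u,Q_u)\mid\mathcal F_{u-1}\}-\bar J(M_{u-1},Q_{u-1})\\
&\qquad\le q_u\big(\partial_y\bar J+\tfrac12\partial_x^2\bar J\big)(M_{u-1},Q_u)+CL\big(h^{-2}\beta q_u+h^{-1}q_u^2\big)\\
&\qquad\le 2CLh^{-2}\beta q_u .
\end{aligned}
$$

The left side is zero when $Q_{u-1}\ge L$, and $\sum_uq_u\mathbf 1(Q_{u-1}<L)\le L+1$. Summing over $u$,

$$
E\phi(M,Q)\le\alpha(\phi)+4Lh+2CL(L+1)\beta h^{-2}.
$$

Take $h=\beta^{1/3}=\Lambda^{1/10}$ and combine with (B.3). ∎

### B.2 Proof of Theorem 3(ii) and (iii)

**Step 1: Discretize the stopping problem.** Fix $h\in(0,1)$ and let $\bar l=\lceil L/h\rceil$. Define

$$
w_{\bar l}(x)=\phi(x,\bar lh),\qquad w_l(x)=\max\{\phi(x,lh),\,Ew_{l+1}(x+W_h)\}.
$$

Each $w_l$ is $L$-Lipschitz. The number $w_0(0)$ is the optimal value over stopping times on the grid $\{0,h,\dots,\bar lh\}$. Rounding $\tau\wedge L$ up to the grid shows that

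$$
w_0(0)\ge\alpha(\phi)-L(h+\sqrt h).
$$

**Step 2: Construct the environment.** Let $p$ and $p'$ be the two admissible vectors, with $p(a)>p'(a)$ for some level $a$. Participants are always available. There are $\bar l$ blocks, each with $\lceil(\log n)^2\rceil$ priming points followed by one test point.

At priming points, $Y_t=0$. At a test point, $Y_t=1$ exactly when the relative frequency of level $a$ among that block's priming points exceeds $\{p(a)+p'(a)\}/2$. Thus $Y_t$ is a function of $H_t$, and $\mu_{tj}=\mu_{tk}$.

**Step 3: Construct the algorithm.** All participants complete one block before anyone starts the next. The algorithm always uses $g_t=0$, and it uses $p$ at test points. It switches a block *on* by priming with $p$, or *off* by priming with $p'$. By Hoeffding's inequality, with probability tending to one all test outcomes are 1 in the on blocks and 0 in the off blocks.

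Let $\chi_{il}$ be the value of $\mathbf 1(A_t=j)/p(j)-\mathbf 1(A_t=k)/p(k)$ at participant $i$'s $l$-th test point. These variables are independent, with mean zero and variance $\omega=1/p(j)+1/p(k)$. Put

$$
v=\frac{n\omega}{hT^2},\qquad S_l=\sqrt{\frac h{n\omega}}\sum_{l'\le l}\sum_i\chi_{il'}.
$$

Let $l^*$ be the first $l\ge0$ with $\phi(S_l,lh)=w_l(S_l)$. The algorithm switches on exactly the first $l^*$ blocks.

**Step 4: Take limits.** With probability tending to one, $S/\sqrt v=S_{l^*}$. The law of large numbers, applied to each possible value of $l^*$, gives $V/v=l^*h+o_P(1)$.

The increments of $S_l$ are independent and converge to $N(0,h)$ in Wasserstein distance. Backward induction with the Lipschitz functions $w_l$ therefore gives $E\phi(S_{l^*},l^*h)\to w_0(0)$.

Since $|U|\le B$, we have $\Lambda=O(T^3/\sqrt n)\to0$. Letting $h\to0$ slowly and using part (i) proves (ii).

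**Step 5: The Wald test.** For $y_0\in(0,1)$, let

$$
\phi(x,y)=\psi(y)\min\{1,(x-z\sqrt y)_+/\sqrt{y_0}\},
$$

where $\psi$ is Lipschitz with values in $[0,1]$, equals 1 on $[y_0,1]$, and vanishes outside $[y_0/2,2]$. This function belongs to some $\mathcal T_L$. It is positive only if $S>z\sqrt V$, in which case the Wald test rejects, because $n\hat s^2\le V$. Moreover,

$$
\alpha(\phi)\ge P\{W_t\ge(z+1)\sqrt t\text{ for some }t\in[y_0,1]\}.
$$

By the law of the iterated logarithm at zero, this tends to 1 as $y_0\to0$. Part (ii) and a diagonal argument give (iii). ∎

### B.3 Lemmas for the Padded Test

**Lemma B.1.** *Normalize the scores so that $v=1$. Along any sequence with $\sup_\pi E_\pi U\le0$ and $\Lambda\to0$, and for each real $z$,*

$$
\limsup P\big(V\le1,\ S+\xi\sqrt{1-V}>z\big)\le1-\Phi(z).
$$

*Proof.* Fix $\zeta\in(0,1)$ and put $c=1+\zeta^3$. When $V\le1$, the numbers $\sqrt{c-V}$ and $\sqrt{1-V}$ differ by at most $\zeta^{3/2}$. Also $P(\zeta^{3/2}|\xi|>\zeta)\le\zeta$. So the probability in question is at most $E\{F(S,V)\mathbf 1(V\le1)\}+\zeta$, where

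$$
F(x,y)=\Phi\Big(\frac{x-z+\zeta}{\sqrt{c-y}}\Big).
$$

Let $\psi$ be a Lipschitz cutoff with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 beyond $1+\zeta^3/2$. Then $\phi=(F\psi-\zeta)_+$ belongs to some $\mathcal T_L$.

The process $F(W_t,t)=P(W_c>z-\zeta\mid W_t)$ is a bounded martingale on $[0,1+\zeta^3/2]$. Optional stopping gives $\alpha(\phi)\le F(0,0)$. By Theorem 3(i), the limit superior is at most $F(0,0)+2\zeta$. Let $\zeta\to0$. ∎

### B.4 Proof of Theorem 4

**Part (i).** Since $\lambda B<1$, the function $1+\lambda U$ is positive. Under $\mathcal H_0$ its mean is at most 1 for every policy. Theorem 1(i) and Markov's inequality give the level.

Under $\mathcal H_1$, the identity $(1+x)^{-1}=1-x+x^2/(1+x)$ gives

$$
\sup_\pi E_\pi(1+\lambda U)^{-1}\le1-\lambda\delta+\frac{\lambda^2\sigma^2}{1-\lambda B}=1-\frac{\lambda\delta}2 .
$$

By Theorem 1(i) and Markov's inequality again, the probability of not rejecting is at most $\eta^{-1}\exp(-n\lambda\delta/2)$. This is at most $b$ for the stated $n$.

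**Part (ii).** We have $n\to\infty$ and $\Lambda\le\kappa/\sqrt n\to0$, so Lemma B.1 gives the level. For the power, divide the scores by $\sqrt v$ and put $\delta'=\delta/\sqrt v$. By (2), $n\delta'\ge z_\eta+z_b$.

We first control $V$. Let $\beta=\Lambda^{3/10}$ and $y=\min(U^2,\beta^2)$. For $\beta\le1$ we have $e^{y/\beta}\le1+(1+\beta)y/\beta$. Theorem 1(i) and (1) then give

$$
E\exp\Big(\sum_iy_i/\beta\Big)\le\exp\Big\{\frac{1+\beta}{(1+\gamma)\beta}\Big\}.
$$

Fix $c\in(1/(1+\gamma),1)$. Markov's inequality and (B.1), which does not use the null hypothesis, show that $P(V>c)\to0$.

Now consider the scores $U^\circ=\delta'-U$, with sums $S^\circ=n\delta'-S$ and $V^\circ$. They have nonpositive mean under every policy. Their Lyapunov ratio is at most $4(\kappa+\delta^3/\sigma^3)/\sqrt n\to0$. By the triangle inequality,

$$
|\sqrt{V^\circ}-\sqrt V|\le\delta'\sqrt n\le\delta/\sigma\to0.
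$$

So on $\{V\le c\}$ we eventually have $V^\circ\le1$, and $\sqrt{1-V^\circ}-\sqrt{1-V}\to0$ uniformly. Failure to reject on this event implies

$$
S^\circ-\xi\sqrt{1-V}\ge n\delta'-z_\eta\ge z_b .
$$

Apply Lemma B.1 to $U^\circ$ and $-\xi$. The type II error rate has limit superior at most $1-\Phi(z_b-\zeta)$ for every $\zeta>0$, and hence at most $b$.

**Part (iii).** Let $p$ attain $\omega$. There are no covariates, and each outcome depends only on the current treatment. In the null environment every success probability is $\mu$. In the alternative, those for levels $j$ and $k$ become

$$
\mu+\frac{\delta\,p(k)}{p(j)+p(k)}\qquad\text{and}\qquad\mu-\frac{\delta\,p(j)}{p(j)+p(k)}.
$$

Thus $\theta(\pi)$ equals $0$ or $\delta$, respectively, for every $\pi$.

In both environments, $U-\theta(\pi)$ is an average of $T$ bounded martingale differences. Hence

$$
E_\pi U^2\le\delta^2+\{\mu(1-\mu)\omega+O(\delta)\}/T .
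$$

Azuma's inequality gives $E_\pi|U|^3=O(T^{-3/2})$. Since $T\delta^2\to0$, the moment conditions hold with the stated $\sigma^2$.

Let the algorithm always use $p$. The data are then $nT$ independent pairs $(A_t,Y_t)$, and the Fisher information for $\delta$ in one pair is $1/\{\mu(1-\mu)\omega\}$.

Suppose $n\delta^2/\sigma^2\to\mathcal I\in(0,\infty)$. Each term of the log likelihood ratio is $O(\delta)$. By Taylor expansion and the central limit theorem, the log likelihood ratio converges to $N(-\mathcal I/2,\mathcal I)$ under the null and to $N(\mathcal I/2,\mathcal I)$ under the alternative.

By the Neyman–Pearson lemma, the power of any level-$\eta$ test has limit superior at most $\Phi(\sqrt{\mathcal I}-z_\eta)$. This is below $1-b$ unless $\mathcal I\ge(z_\eta+z_b)^2$. The optimal power is nondecreasing in $n$, so the bound follows. ∎
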